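\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathcal{C}}
\newcommand{\bD}{\mathcal{D}}
\newcommand{\bE}{\mathcal{E}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Prof}{\mathbf{Prof}}
\newcommand{\kl}{\mathrm{Kl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\co}{\colon}
\newcommand{\Algs}{S\text{-}\mathrm{Alg}_s}
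\newcommand{\PsAlg}{\mathrm{Ps}\text{-}\tilde S\text{-}\mathrm{Alg}}
\newcommand{\bPhi}{\overline{\Phi}}
\DeclareMathOperator*{\colim}{colim}

\title[Extensions to Kleisli bicategories]{Extensions to Kleisli bicategories, sound doctrines,\\ and property-like 2-monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiore, Gambino, Hyland and Winskel proved that a 2-monad extends to the Kleisli bicategory of a relative pseudomonad whenever the latter lifts to its algebras. We prove the converse under a density hypothesis, which cannot be omitted, and deduce that every extension of a 2-monad from small categories to profunctors comes from a lifting. We then show that a property-like 2-monad admits a lifting of the presheaf construction only if, on small categories, it is a completion under one of seven kinds of limits, up to splitting of idempotents. All seven kinds occur. The proof includes a complete classification of the weakly sound classes of weights over sets.
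\end{abstract}

\maketitle

\section{Introduction}

For two monads $S$ and $T$ on a category, a lifting of $T$ to the algebras for $S$ is the same thing as an extension of $S$ to the Kleisli category of $T$, since both amount to a distributive law~\cite{Beck}. The same holds for pseudomonads~\cite{CHP,GL,Mar}. The presheaf construction $P$, whose Kleisli bicategory is the bicategory $\Prof$ of profunctors, is too large to be a pseudomonad. Fiore, Gambino, Hyland and Winskel~\cite{FGHW} introduced relative pseudomonads to deal with it, and their main theorem~\cite[Theorem~6.3]{FGHW} is one half of the classical correspondence: if a relative pseudomonad $T$ lifts to algebras for a 2-monad $S$, then $S$ extends to $\kl(T)$. They used it to extend to $\Prof$ several 2-monads for monoidal structures, and the 2-monads for terminal objects, finite products and finite limits. They also gave examples, such as equalizers, where no lifting exists.

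Two questions remain. Does every extension come from a lifting? And which structures do extend? We answer the first, and we answer the second for property-like structures, i.e.\ those that a category can carry in essentially at most one way~\cite{KL97}.

Our first result, Theorem~\ref{thm:converse}, turns the theorem of~\cite{FGHW} into an equivalence. It applies to every relative pseudomonad over a 2-functor $J \co \bC \to \bD$, provided that $S$ is determined by its restriction to $\bC$. Some hypothesis of this kind is necessary, even for presheaves (Example~\ref{exa:counter}). For presheaves, however, it can always be arranged by redefining $S$ on large categories. Thus a 2-monad on $\Cat$ extends to $\Prof$ if and only if it is the restriction of a 2-monad for which $P$ has a lifting, and the construction of~\cite{FGHW} produces all extensions (Corollary~\ref{cor:prof}).

We then prove that a property-like 2-monad for which $P$ has a lifting is, on small categories, the free completion under a class of limits. Up to splitting of idempotents, this class is one of the following, where $\kappa$ is an infinite regular cardinal:
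\begin{quote}
no limits; the terminal object; binary products; finite products; connected $\kappa$-small limits; non-empty $\kappa$-small limits; all $\kappa$-small limits.
\end{quote}
Conversely, all such completions extend to $\Prof$ (Theorem~\ref{thm:property}). This replaces the three examples of~\cite[Theorem~7.1]{FGHW} by an exhaustive list.

The list comes from a result that does not mention 2-monads. Ad\'amek, Borceux, Lack and Rosick\'y~\cite{ABLR} introduced sound doctrines of limits as a basis for the theory of accessible categories. The seven kinds above are the familiar examples of weakly sound classes over $\Set$ (see~\cite[\S 2]{Ten}), and Theorem~\ref{thm:sound} shows that there are no others. Bjerrum, Johnstone, Leinster and Sawin~\cite{BJLS} considered the conjecture that these classes, with $\kappa = \omega$, account for all the classes of colimits that contain the filtered ones and are closed for the Galois connection given by commutation with limits. They disproved it. Our theorem shows that the conjectured list is correct for weakly sound classes, and it treats infinite limits as well.

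Let us describe the other closely related work. Lobbia~\cite{Lob} proved a Beck theorem for one-dimensional relative monads, in which extensions are formulated in terms of right modules. Arkor, Saville and Slattery~\cite{ASS} developed the theory of algebras for relative pseudomonads, leaving distributive laws for future work. Walker~\cite{Wal} characterized distributive laws over lax idempotent pseudomonads, such as that of small presheaves, and proved their essential uniqueness. Aristote and Tarantino~\cite{AT} characterized by means of exact squares when a pseudomonad extends to two-sided discrete fibrations. The last two results are criteria to be checked for a given pseudomonad. To our knowledge, neither the converse for relative pseudomonads nor the two classifications have appeared before.

\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:converse} constructs a lifting from an extension, and Section~\ref{sec:prof} specializes this to profunctors. Section~\ref{sec:sound}, which is independent of those two sections, classifies the weakly sound classes. Section~\ref{sec:property} treats property-like 2-monads.

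\section{Background}
\label{sec:background}

\subsection*{2-monads}
We work with two universes and the axiom of choice. We write $\Cat$ and $\CAT$ for the 2-categories of small and of locally small categories. Juxtaposition denotes composition of morphisms and whiskering, and a dot denotes vertical composition.

Let $(S,m,e)$ be a 2-monad. A \emph{pseudoalgebra} is an object $Z$ with $t \co SZ \to Z$ and invertible 2-cells $\bar t \co t\,St \to t\,m$ and $\tilde t \co 1 \to t\,e$ such that
\begin{equation}\label{equ:alg}
(\bar t\,Sm)\cdot(t\,S\bar t) = (\bar t\,m_{SZ})\cdot(\bar t\,S^2t), \qquad (\bar t\,Se)\cdot(t\,S\tilde t) = 1 .
\end{equation}
A \emph{pseudomorphism} is a morphism $f \co Z \to Z'$ with an invertible $\bar f \co t'\,Sf \to f\,t$ such that
\begin{equation}\label{equ:mor}
(f\,\bar t)\cdot(\bar f\,St)\cdot(t'\,S\bar f) = (\bar f\,m)\cdot(\bar t'\,S^2f), \qquad (\bar f\,e)\cdot(\tilde t' f) = f\,\tilde t .
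\end{equation}
An \emph{algebra 2-cell} $\tau \co f \to g$ satisfies $\bar g\cdot(t'\,S\tau) = (\tau\,t)\cdot\bar f$. Pseudomorphism structures transport uniquely along invertible 2-cells. Restriction along $e_X$ is an equivalence from pseudomorphisms $SX \to Z$ to morphisms $X \to Z$. Both facts hold for pseudomonads as well.

\subsection*{Relative pseudomonads}
Let $J \co \bC \to \bD$ be a 2-functor, which we usually omit from the notation. A \emph{relative pseudomonad} $T$ over $J$ has objects $TX \in \bD$ and morphisms $i_X \co X \to TX$ for $X \in \bC$, functors $(-)^* \co \bD[X,TY] \to \bD[TX,TY]$, and natural invertible 2-cells
\[
\mu_{f,g} \co (f^*g)^* \to f^*g^*, \qquad \eta_g \co g \to g^*\,i, \qquad \theta \co i^* \to 1,
\]
subject to two axioms~\cite[Definition~3.1]{FGHW}. By~\cite[Lemma~3.2]{FGHW}, these imply
\begin{equation}\label{equ:mueta}
(\mu_{f,g}\,i)\cdot\eta_{f^*g} = f^*\eta_g .
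\end{equation}
The \emph{Kleisli bicategory} $\kl(T)$ has the objects of $\bC$, hom-categories $\bD[X,TY]$, composition $f \circ g = f^*g$ and identities $i_X$. Its constraints are given by $\mu$, $\eta$ and $\theta$. There is a pseudofunctor $F \co \bC \to \kl(T)$ which is the identity on objects and has $Fh = i\,h$. For presheaves, $J$ is the inclusion $\Cat \to \CAT$, $PX = [X^\op,\Set]$, the unit is the Yoneda embedding $y$, and $f^*$ is the cocontinuous extension of $f$. We identify $\kl(P)$ with $\Prof$.

All 2-monads $S$ on $\bD$ are assumed to restrict along $J$ to a 2-monad on $\bC$, also written $S$. A \emph{lifting of $T$ to pseudoalgebras for $S$}~\cite[Definition~6.2]{FGHW} consists of the following, for strict algebras $A$, $A'$ in $\bC$:
\begin{itemize}
\item a pseudoalgebra structure on $TA$ and a pseudomorphism structure on $i_A$;
\item a pseudomorphism structure on $f^*$, for each pseudomorphism $f \co A \to TA'$.
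\end{itemize}
The corresponding components of $\mu$, $\eta$ and $\theta$ are required to be algebra 2-cells. Liftings to strict algebras are a special case.

A lifting is itself a relative pseudomonad $\bar T$. The proof of~\cite[Theorem~6.3]{FGHW} shows that the forgetful pseudofunctor $\kl(\bar T) \to \kl(T)$ has a left pseudoadjoint $X \mapsto SX$, with unit $Fe_X$. The resulting pseudomonad on $\kl(T)$ is the one \emph{induced} by the lifting.

\subsection*{Weights}
A \emph{weight} is a presheaf $\varphi$ on a small category. We write $\el(\varphi)$ for its category of elements and $\pi_0\varphi$ for the set of components of $\el(\varphi)$. Connected categories and presheaves are non-empty by convention. The weighted colimit $\varphi * D$ is a conical colimit over $\el(\varphi)$, and dually for the weighted limit $\{\varphi,D\}$.

For a class of weights $\Phi$, let $\Phi(X) \subseteq PX$ be the closure of the representables under $\Phi$-colimits. It is the free $\Phi$-cocompletion of $X$, and $X \to \Phi(X)$ has a left adjoint when $X$ is $\Phi$-cocomplete~\cite{KS}. The free $\Phi$-completion is $\Phi(X^\op)^\op$. The class is \emph{locally small} if every $\Phi(X)$ is essentially small. We write $\bPhi(X)$ for the closure of $\Phi(X)$ under retracts in $PX$.

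\section{From extensions to liftings}
\label{sec:converse}

Fix $J$, $T$ and $S$ as above. Let $\Algs$ be the 2-category of strict algebras in $\bC$, strict morphisms and algebra 2-cells. We first make explicit what an extension is.

\begin{definition}\label{def:ext}
An \emph{extension} of $S$ to $\kl(T)$ is a pseudomonad $\tilde S$ on $\kl(T)$ together with a pseudofunctor $\bar F \co \Algs \to \PsAlg$ lying over $F$, such that $Fe_X$ exhibits $\bar F(SX)$ as a free $\tilde S$-pseudoalgebra on $X$, for every $X \in \bC$.
\end{definition}

An extension gives a pseudonatural equivalence $\tilde S F \simeq FS$. Conversely, any such equivalence that makes $F$ a morphism of pseudomonads gives an extension, since morphisms of pseudomonads lift to pseudoalgebras~\cite{GL}. The pseudomonad induced by a lifting is an extension: take for $\bar F$ the composite of $\Algs \to \kl(\bar T)$ with the comparison $\kl(\bar T) \to \PsAlg$, which preserves free objects.

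Extensions depend only on the restriction of $S$ to $\bC$, while liftings involve the objects $STA$. We therefore need a condition relating the two. The following one is in the spirit of monads with arities~\cite{BMW}. We write $\mathrm{Ps}$ for the category of pseudonatural transformations and modifications between two 2-functors on $\bC^\op$.

\begin{definition}\label{def:det}
The 2-monad $S$ is \emph{determined by $\bC$} if, for $0 \leq n \leq 3$ and $Z, Z' \in \bD$, the functor
\begin{equation}\label{equ:det}
\bD[S^nZ,Z'] \longrightarrow \mathrm{Ps}\big(\bD[J-,Z],\,\bD[S^nJ-,Z']\big), \qquad k \longmapsto (x \mapsto k\,S^nx),
\end{equation}
is an equivalence.
\end{definition}

When $J$ is the identity, this always holds, by the bicategorical Yoneda lemma.

Suppose that an extension is given, and let $A$, $B$ be strict algebras in $\bC$. By a \emph{homomorphism} $g \co B \to TA$ we mean a morphism of $\bD$ with the structure of an $\tilde S$-pseudomorphism $\bar FB \to \bar FA$. We call a 2-cell \emph{homomorphic} if it is an $\tilde S$-algebra 2-cell. The words pseudomorphism and algebra 2-cell are reserved for $S$. The next lemma contains everything we need about $\tilde S$.

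\begin{lemma}\label{lem:hom}
Let $A$, $A'$ and $(B,b)$ be strict algebras in $\bC$.
\begin{enumerate}[(i)]
\item The unit $i_A$ is a homomorphism. If $g \co B \to TA$ and $f \co A \to TA'$ are homomorphisms, so is $f^*g$. For homomorphisms $f'$, $f$, $g$, the 2-cells $\mu_{f',f}\,g$, $\eta_g$ and $\theta g$ are homomorphic whenever they are defined.
\item Precomposition $g \mapsto gh$ with strict morphisms makes the categories of homomorphisms into $TA$ a 2-functor on $(\Algs)^\op$. The operation $g \mapsto f^*g$ is 2-natural.
\item Restriction along $e_X$ is an equivalence from homomorphisms $SX \to TA$ to $\bD[X,TA]$.
\item Let $g \co B \to TA$ be a morphism of $\bD$. A homomorphism structure on $gb$ for which $(gb)\,m = (gb)\,Sb$ as homomorphisms is induced by a unique homomorphism structure on $g$. A 2-cell $\tau$ between homomorphisms $B \to TA$ is homomorphic if $\tau b$ is.
\end{enumerate}
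\end{lemma}

\begin{proof}
Part (i) describes the identities, composition and constraints of $\PsAlg$.

For (ii), transport the structure of $g \circ \bar Fh$ along $\eta_g h \co gh \to g \circ Fh$. By~\eqref{equ:mueta} and naturality of $\eta$, these isomorphisms turn the homomorphic constraints
\[
(g \circ Fh)\circ Fk \cong g \circ F(hk), \qquad g \circ F1 \cong g, \qquad (f \circ g)\circ Fh \cong f \circ (g \circ Fh)
\]
into identities. Hence $(gh)k = g(hk)$, $g1 = g$ and $(f^*g)h = f^*(gh)$ as homomorphisms. The isomorphisms are natural in $g$ and $h$, which gives the claims about 2-cells.

Part (iii) is the freeness of $\bar F(SX)$.

For (iv), consider the pseudofunctor $Q = \kl(T)[\tilde SF-,A]$ on $\bC^\op$. Let $\hat a$ and $\hat b$ be the structure maps of $\bar FA$ and $\bar FB$, and put $u = \hat a \circ \tilde Sg$ and $v = g \circ \hat b$. A structure cell for $g$ is a morphism $u \to v$ in $Q(B)$. For a strict morphism $h$ into $B$, the structure cell of $\bar Fh$ identifies structure cells for $gh$ with morphisms $Q(h)u \to Q(h)v$. Under these identifications, precomposition with strict morphisms is the action of $Q$.

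The coequalizer $S^2B \rightrightarrows SB \to B$ is split in $\bC$. A 2-functor equivalent to $Q$ therefore sends it to a split equalizer of categories. So the given structure cell for $gb$ is the image under $Q(b)$ of a unique morphism $u \to v$, which is invertible. The two axioms for this cell, whiskered with $\tilde S^2Fb$ and $Fb$ respectively, are the axioms for $gb$, up to composition with invertible 2-cells. These whiskerings are faithful because $b$ has a section, so the axioms hold. The last assertion follows in the same way, since $Q(b)$ is faithful.
\end{proof}

\begin{theorem}\label{thm:converse}
Assume that $S$ is determined by $\bC$. Then $S$ has an extension to $\kl(T)$ if and only if $T$ has a lifting to pseudoalgebras for $S$. Moreover, the pseudomonad of every extension is equivalent to one induced by a lifting.
\end{theorem}

\begin{proof}
A lifting gives an extension by~\cite[Theorem~6.3]{FGHW}. Suppose that an extension is given. As in the no-iteration description of algebras~\cite{MW}, we recover the structure of $TA$ from an operation that extends morphisms $X \to TA$ to $SX$. We use two principles throughout.
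\begin{itemize}
\item By Lemma~\ref{lem:hom}(iii), a homomorphic 2-cell between homomorphisms out of $SX$ can be specified uniquely by its restriction along $e_X$. It is invertible if its restriction is.
\item By~\eqref{equ:det}, a 2-cell between morphisms out of $S^nTA$ can be specified uniquely by its whiskerings with $S^nx$, for $x \co X \to TA$ and $X \in \bC$. These must be natural in $x$ and compatible with precomposition in $\bC$.
\end{itemize}

\emph{Step 1: the structure map.} The equivalences of Lemma~\ref{lem:hom}(iii) are 2-natural in $X$, so they have a pseudonatural pseudoinverse $x \mapsto x^\sharp$. By~\eqref{equ:det} for $n=1$, there are a morphism $t \co STA \to TA$ and an invertible modification $t\,Sx \cong x^\sharp$. Transport along it makes each $t\,Sx$ a homomorphism. Since it is a modification, we have:
\begin{enumerate}[(a)]
\item $t\,S\xi$ is homomorphic for every 2-cell $\xi \co x \to x'$, and $(t\,Sx)\,Sh = t\,S(xh)$ as homomorphisms for every $h$ in $\bC$.
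\end{enumerate}
The isomorphisms $x \cong x^\sharp e \cong t\,e\,x$ also form a modification. By~\eqref{equ:det} for $n = 0$, they give an invertible 2-cell $\tilde t \co 1 \to t\,e$.

\emph{Step 2: homomorphisms are pseudomorphisms.} For a homomorphism $g \co B \to TA$, let $\bar g \co t\,Sg \to gb$ be the invertible homomorphic 2-cell such that
\begin{equation}\label{equ:barg}
(\bar g\,e)\cdot(\tilde t\,g) = 1 .
\end{equation}
Comparing restrictions along $e$, we obtain:
\begin{enumerate}[(a),start=2]
\item $\bar g'\cdot(t\,S\tau) = (\tau b)\cdot\bar g$ for every homomorphic $\tau \co g \to g'$;
\item $\overline{gh} = \bar g\,Sh$ for every strict morphism $h$.
\end{enumerate}
By (a), (b) and (c), there is a unique invertible $\bar t \co t\,St \to t\,m$ with $\bar t\,S^2x = \overline{t\,Sx}$ for all $x$. Now apply (b) to $\tau = \bar g$, and use (c) with $h = b$. This gives
\begin{equation}\label{equ:assoc}
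(\bar g\,Sb)\cdot(t\,S\bar g) = (\bar g\,m)\cdot(\bar t\,S^2g).
\end{equation}

For $g = t\,Sx$, equation~\eqref{equ:assoc} is the first axiom in~\eqref{equ:alg} whiskered with $S^3x$. So that axiom holds. For the same $g$, the left side of the second axiom, whiskered with $Sx$, is the homomorphic 2-cell $(\bar g\,Se_X)\cdot(t\,S(\tilde t x))$. By~\eqref{equ:barg}, its restriction along $e_X$ is $(\tilde t\,te\,x)^{-1}\cdot(te\,\tilde t\,x)$. This is the identity, since interchange and the invertibility of $\tilde t$ give $\tilde t\,te = te\,\tilde t$. Thus $TA$ is a pseudoalgebra.

By~\eqref{equ:barg} and~\eqref{equ:assoc}, each $(g,\bar g)$ is a pseudomorphism. In particular $i_A$ is one. By (b), homomorphic 2-cells are algebra 2-cells.

\emph{Step 3: pseudomorphisms are homomorphisms.} Let $(g,\gamma) \co B \to TA$ be a pseudomorphism. Make $gb$ a homomorphism by transport along $\gamma \co t\,Sg \to gb$. We have
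\[
(\gamma\,Sb)\cdot(t\,S\gamma) = (\gamma\,m)\cdot(\bar t\,S^2g).
\]
The left side is a homomorphic isomorphism from $t\,S(t\,Sg)$ to $(gb)\,Sb$, and the right side is one from $t\,S(t\,Sg)$ to $(gb)\,m$. Hence the two targets are equal as homomorphisms. By Lemma~\ref{lem:hom}(iv), $g$ has a unique homomorphism structure for which $\gamma$ is homomorphic. The unit axiom for $\gamma$ then says that $\gamma = \bar g$.

If $\tau \co g \to g'$ is an algebra 2-cell, then $\tau b = \bar g'\cdot(t\,S\tau)\cdot\bar g^{-1}$ is homomorphic, and therefore so is $\tau$. Thus the categories of homomorphisms and of pseudomorphisms $B \to TA$ are isomorphic.

\emph{Step 4: the lifting.} Let $f \co A \to TA'$ be a homomorphism, and let $t'$ be the structure map of $TA'$. For $x \co X \to TA$, let $\chi_x \co t'\,S(f^*x) \to f^*\,t\,Sx$ be the invertible homomorphic 2-cell such that
\begin{equation}\label{equ:chi}
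(\chi_x\,e)\cdot(\tilde t' f^*x) = f^*\,\tilde t\,x .
\end{equation}
Comparing restrictions shows that $\chi_x$ is natural in $x$ and that $\chi_{xh} = \chi_x\,Sh$. So there is a unique invertible $\overline{f^*} \co t'\,Sf^* \to f^*t$ with $\overline{f^*}\,Sx = \chi_x$. In the same way, for every homomorphism $g \co B \to TA$,
\begin{equation}\label{equ:comp}
\overline{f^*g} = (f^*\bar g)\cdot(\overline{f^*}\,Sg).
\end{equation}

The second axiom in~\eqref{equ:mor} for $\overline{f^*}$ follows from~\eqref{equ:chi}. For the first, whisker with $S^2x$ and put $g = t\,Sx$. By~\eqref{equ:comp}, the equation to be proved becomes
\[
\overline{f^*g}\cdot(t'\,S\chi_x) = (\chi_x\,m)\cdot\overline{t'\,S(f^*x)},
\]
which is (b) for $\tau = \chi_x$. So $f^*$ is a pseudomorphism. Equation~\eqref{equ:comp} says that composition of homomorphisms agrees with composition of pseudomorphisms. Hence $\eta_f$, being homomorphic, is an algebra 2-cell.

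Next consider the algebra 2-cell equation for $\mu = \mu_{f',f}$, where $f' \co A' \to TA''$, and whisker it with $Sx$. Both sides are homomorphic, by (a) and Lemma~\ref{lem:hom}(i),(ii). Restrict them along $e_X$ and precompose with the isomorphism $\tilde t''\,(f'^*f)^*x$. By~\eqref{equ:chi} and interchange, both become $(f'^*f^*\,\tilde t\,x)\cdot(\mu x)$. So the equation holds. The same argument applies to $\theta$, where both sides become $(\tilde t\,x)\cdot(\theta x)$.

We have constructed a lifting $\bar T$. By Step~3 and~\eqref{equ:comp}, the assignment $A \mapsto \bar FA$ defines a pseudofunctor $\kl(\bar T) \to \PsAlg$ over $\kl(T)$. It preserves free objects, so the two forgetful pseudofunctors induce equivalent pseudomonads on $\kl(T)$.
\end{proof}

\section{Extensions to profunctors}
\label{sec:prof}

We now take $J$ to be the inclusion $\Cat \to \CAT$. Call a 2-monad $S$ on $\CAT$ \emph{small-generated} if, for all $n$ and all $Z \in \CAT$, the category $S^nZ$ is the directed colimit of the categories $S^nZ_0$, where $Z_0$ ranges over the small full subcategories of $Z$. The colimit is computed in the larger universe. This holds for 2-monads presented by a small set of operations and equations of small arities, and so for all the examples in~\cite[\S 7]{FGHW}.

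\begin{lemma}\label{lem:small}
A small-generated 2-monad is determined by $\Cat$.
\end{lemma}

\begin{proof}
The 2-functor $\CAT[J-,Z]$ is the pointwise directed colimit of the representables $\Cat[-,Z_0]$. Directed colimits of categories are bicolimits~\cite[Exp.~VI, \S 6]{SGA}. By the bicategorical Yoneda lemma, the codomain of~\eqref{equ:det} is therefore the bilimit of the categories $\CAT[S^nZ_0,Z']$. So is the domain, and~\eqref{equ:det} is the comparison between them.
\end{proof}

\begin{lemma}\label{lem:ff}
A 2-monad on $\Cat$ that extends to $\Prof$ preserves fully faithful functors.
\end{lemma}

\begin{proof}
For $j \co X \to Y$, the profunctor $Fj$ has a right adjoint, and the unit has components $X(x,x') \to Y(jx,jx')$. So $j$ is fully faithful if and only if $Fj$ has a right adjoint with invertible unit. This property is preserved by $\tilde S$ and is invariant under equivalence, and $\tilde SF \simeq FS$.
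\end{proof}

\begin{corollary}\label{cor:prof}
A 2-monad $S$ on $\Cat$ extends to $\Prof$ if and only if it is the restriction of a 2-monad $\hat S$ on $\CAT$ such that $P$ has a lifting to pseudoalgebras for $\hat S$. In this case $\hat S$ can be chosen small-generated, and every extension is induced by a lifting, up to equivalence.
\end{corollary}

\begin{proof}
One direction is~\cite[Theorem~6.3]{FGHW}. Suppose that $S$ extends. Let $\lambda$ be the cardinality of the smaller universe. The categories of the larger universe form a locally $\lambda$-presentable 2-category whose $\lambda$-presentable objects are, up to isomorphism, the small categories. Endo-2-functors preserving $\lambda$-filtered colimits, and 2-natural transformations between them, correspond to their restrictions to these objects. Hence $S$ is the restriction of a 2-monad $\hat S$ preserving $\lambda$-filtered colimits.

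A locally small $Z$ is the $\lambda$-directed union of its small full subcategories, so $\hat S^nZ = \colim S^nZ_0$. The transition functors are fully faithful by Lemma~\ref{lem:ff}, so $\hat SZ$ is locally small. Thus $\hat S$ gives a small-generated 2-monad on $\CAT$. Now apply Lemma~\ref{lem:small} and Theorem~\ref{thm:converse}.
\end{proof}

For a 2-monad that is prescribed on all of $\CAT$, the converse of~\cite[Theorem~6.3]{FGHW} can fail.

\begin{example}\label{exa:counter}
Call $Z \in \CAT$ \emph{local} if every functor $\Set \to Z$ identifies the two maps $1 \to 2$. The category $\Set$ is not local. Every small category $Z$ is local. Indeed, if a set $I$ is larger than the set of morphisms of $Z$, then a functor $\Set \to Z$ identifies two distinct maps $1 \to I$, and we can compose these with a map $I \to 2$ that separates them.

Let $SZ$ be the quotient of $Z$ by the intersection of all congruences on its hom-sets whose quotient is local. Then $SZ$ is local, and every functor from $Z$ to a local category factors through it. The quotient functor $e_Z$ is full and bijective on objects, so it induces an isomorphism $\CAT[SZ,Z'] \cong \CAT[Z,Z']$ for local $Z'$. Thus $S$ is an idempotent 2-monad on $\CAT$.

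It restricts to the identity on $\Cat$, and so it extends to $\Prof$. If $Z$ is a pseudoalgebra, then $e_Z$ is faithful, hence invertible, and $Z$ is local. So $P1 = \Set$ has no pseudoalgebra structure, and $P$ has no lifting.
\end{example}

\section{Weakly sound classes}
\label{sec:sound}

Let $\Phi$ be a class of weights. An essentially small category $C$ is \emph{$\Phi$-filtered} if $C$-colimits commute with $\Phi$-limits in $\Set$. A presheaf $\varphi \in PX$ is \emph{$\Phi$-presentable} if $PX(\varphi,-)$ preserves $\Phi$-filtered colimits. The $\Phi$-presentable presheaves include the representables and are closed under $\Phi$-colimits and retracts. So they include $\bPhi(X)$.

\begin{definition}
A locally small class $\Phi$ is \emph{weakly sound} if every small $\Phi$-cocomplete category is $\Phi$-filtered.
\end{definition}

This agrees with the usual definition~\cite[\S 2]{Ten}, which is:
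\begin{itemize}
\item[(W)] if $A$ is small and $\Phi$-complete and $f \co A \to \Set$ is $\Phi$-continuous, then $f^* \co PA \to \Set$ is $\Phi$-continuous.
\end{itemize}
Indeed, for such an $f$ the comma category $1/f$ is $\Phi$-complete, and $f^*$ is restriction to $(1/f)^\op$ followed by the colimit. For the converse, take $f$ constant at $1$. Every sound doctrine of~\cite{ABLR} is weakly sound.

We will show that the following table lists all the possibilities. In it, an \emph{atom} is a retract of a representable, and $\kappa$ is an infinite regular cardinal. The last column is the well-known description of the colimits that commute with the given limits~\cite{ABLR,BJLS}.

\begin{center}
\small
\begin{tabular}{clll}
 & \emph{Presheaves} & \emph{Limits} & \emph{Commuting colimits}\\[0.5ex]
1 & atoms & none & all\\
2 & atoms and $0$ & terminal object & connected\\
3 & non-empty finite sums of atoms & binary products & sifted or empty\\
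4 & finite sums of atoms & finite products & sifted\\
5 & connected $\kappa$-presentable & connected $\kappa$-small & sums of $\kappa$-filtered\\
6 & non-empty $\kappa$-presentable & non-empty $\kappa$-small & $\kappa$-filtered or empty\\
7 & $\kappa$-presentable & $\kappa$-small & $\kappa$-filtered
\end{tabular}
\end{center}

We say that $\Phi$ \emph{has type $k$} if, for every small $X$, the objects of $\bPhi(X)$ are exactly the presheaves in row $k$, with $\kappa$ independent of $X$.

\begin{lemma}\label{lem:final}
Let $u \co C \to C'$ be a final functor. If $C$ is $\Phi$-filtered, so is $C'$. The converse holds if $u$ is fully faithful.
\end{lemma}

\begin{proof}
We have $\colim H \cong \colim Hu$ for $H \co C' \to \Set$. If $u$ is fully faithful, then also $\colim K \cong \colim \mathrm{Ran}_uK$ for $K \co C \to \Set$. Both restriction and right Kan extension preserve limits.
\end{proof}

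Part (ii) of the next lemma is standard (see~\cite[\S 3]{Ten}).

\begin{lemma}\label{lem:closure}
Let $\Phi$ be weakly sound, and let $X$, $Y$ be small.
\begin{enumerate}[(i)]
\item The categories $\Phi(X)$ and $\bPhi(X)$ are $\Phi$-filtered.
\item The $\Phi$-presentable presheaves on $X$ are exactly the objects of $\bPhi(X)$.
\item If $\varphi \in \bPhi(X)$, then $\bPhi(Y)$ is closed in $PY$ under colimits of shape $\el(\varphi)$. In particular, $\pi_0\varphi \in \bPhi(1)$.
\item For every $D \co X \to PY$, we have $\colim D \cong \colim_{\psi \in \Phi(X)} \psi * D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The category $\Phi(X)$ is $\Phi$-cocomplete, and its inclusion into its idempotent completion $\bPhi(X)$ is final. This proves (i).

Since $\Phi(X)$ contains the representables, every $\varphi \in PX$ is the colimit of $\Phi(X)/\varphi \to PX$. The indexing category is $\Phi$-cocomplete, hence $\Phi$-filtered. If $\varphi$ is $\Phi$-presentable, its identity therefore factors through an object of $\Phi(X)$. This proves (ii). Taking $\varphi = 1$ and applying the cocontinuous functor $-*D$ proves (iv).

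For (iii), identify $P(\el(\varphi))$ with $PX/\varphi$. The limit functor sends $\zeta \to \varphi$ to the fibre of $PX(\varphi,\zeta) \to PX(\varphi,\varphi)$ over the identity. Colimits in a slice are computed in the underlying category, and taking a fibre preserves colimits of sets. So limits over $\el(\varphi)^\op$ commute with $\Phi$-filtered colimits. It follows that $\Phi$-presentable presheaves are closed under colimits of shape $\el(\varphi)$, and we conclude by (ii). The set $\pi_0\varphi$ is the colimit of this shape of the constant diagram at $1$.
\end{proof}

\begin{proposition}\label{prop:pointed}
If $\Phi$ is weakly sound and $\emptyset \in \bPhi(1)$, then $\Phi$ has type $2$, $4$ or $7$.
\end{proposition}

\begin{proof}
The class of sets $\bPhi(1)$ is essentially small, contains $\emptyset$ and $1$, and is closed under retracts. So it consists of the sets of cardinality less than some cardinal $\kappa \geq 2$. By Lemma~\ref{lem:closure}(iii), each $\bPhi(X)$ is closed under sums of fewer than $\kappa$ objects, and each of its objects has fewer than $\kappa$ components. Hence $\kappa$ is either $2$ or an infinite regular cardinal. Also, for a discrete category $I$, the category $\bPhi(I) \subseteq \Set/I$ consists of the maps $K \to I$ with $|K| < \kappa$.

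\emph{Step 1: the case $\kappa = 2$.} If $I$ has two elements, then $\bPhi(I)$ is equivalent to $\bullet \leftarrow \bullet \to \bullet$, so this shape is $\Phi$-filtered. Let $\varphi \in \bPhi(X)$ be non-empty. Then $PX(\varphi,-)$ preserves pushouts, and hence epimorphisms. So $\varphi$ is a retract of a sum of representables. Since it is connected, it is an atom. Thus $\Phi$ has type~2. From now on $\kappa$ is infinite.

\emph{Step 2: every object of $\bPhi(X)$ is $\kappa$-presentable.} It suffices to show that every $\kappa$-directed poset $Q$ is $\Phi$-filtered. Let $I$ be the underlying set of $Q$. Let $Q'$ be the poset of down-sets of $Q$ generated by fewer than $\kappa$ elements. Define $u \co \bPhi(I) \to Q'$ by sending $K \to I$ to the down-set generated by its image.

The category $\bPhi(I)$ has finite colimits, so it is filtered. For $q \in Q'$, the comma category $q/u$ is a non-empty full subcategory of $\bPhi(I)$ closed under outgoing morphisms, so it is connected. Hence $u$ is final, and $Q'$ is $\Phi$-filtered by Lemma~\ref{lem:final}. The embedding $Q \to Q'$ by principal down-sets is fully faithful, and it is final because $Q$ is $\kappa$-directed. By the same lemma, $Q$ is $\Phi$-filtered.

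Every $\kappa$-presentable presheaf is a coequalizer of maps between $\kappa$-small sums of representables. So if all the $\bPhi(Y)$ are closed under coequalizers, then $\Phi$ has type~7. From now on assume that they are not. We show that $\Phi$ has type~4.

\emph{Step 3: graphs.} Let $G$ be the category $\bullet \rightrightarrows \bullet$, whose presheaves are directed multigraphs. We claim that every $\Gamma \in \bPhi(G)$ is a sum of representables. If not, $\Gamma$ has a vertex $v$ that carries a loop or lies on two distinct edges.

The category $\el(\Gamma)$ has the vertices and edges as objects, with one arrow from a vertex to an edge for each incidence. No two of these arrows are composable, so a diagram on $\el(\Gamma)$ can be specified freely. We define diagrams in $\bPhi(Y)$ as follows.

Suppose that $v$ carries a loop, and let $p,q \co \rho \to \sigma$ be in $\bPhi(Y)$. Send $v$ to $\rho$, the loop to $\sigma$, and its two incidences to $p$ and $q$. Send every other edge at $v$ to $\rho$, with identity maps from $v$. Send all remaining objects to $0$. The colimit is the coequalizer of $p$ and $q$.

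Suppose instead that $v$ has no loop and lies on two distinct edges. Send $v$ and these edges to any span $\sigma \leftarrow \rho \to \sigma'$ in $\bPhi(Y)$, and treat the other objects as before. The colimit is the pushout. Pushouts and binary sums give coequalizers.

In both cases, Lemma~\ref{lem:closure}(iii) shows that every $\bPhi(Y)$ is closed under coequalizers. This contradicts our assumption and proves the claim.

\emph{Step 4: sums of atoms.} Write $\varphi \in \bPhi(Y)$ as the colimit of a diagram $D \co G \to PY$ whose two values are sums of representables. By Lemma~\ref{lem:closure}(i),(iv), $\varphi$ is a $\Phi$-filtered colimit of the presheaves $\psi * D$ with $\psi \in \Phi(G)$. It is therefore a retract of one of them. By Step~3, each of them is a sum of representables. So $\varphi$ is a sum of atoms, and $\bPhi(Y)$ consists exactly of the sums of fewer than $\kappa$ atoms.

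\emph{Step 5: $\kappa = \omega$.} This step is a form of the known fact that infinite products are not sound~\cite{ABLR,AKV}. Let $D \co G \to \Set$ consist of the identity and the successor map of $\mathbb N$. Its colimit is $1$. If $\kappa > \omega$, then $\mathbb N$ is $\Phi$-presentable, and Lemma~\ref{lem:closure}(iv) gives
\[
\colim_{\psi \in \Phi(G)}\,(\psi * D)^{\mathbb N} \cong 1 .
\]
By Step~3, each $\psi * D$ is a disjoint union of copies of $\mathbb N$, so its elements have a height in $\mathbb N$. Every transition map changes heights by at most $1$. Hence the transition maps preserve and reflect the property of a sequence of having bounded height. Both bounded and unbounded sequences occur, so the colimit has at least two elements. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:sound}
A class of weights is weakly sound if and only if it has one of the types $1$ to $7$.
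\end{theorem}

\begin{proof}
Suppose that $\Phi$ has type $k$. Then it is locally small. Let $C$ be small and $\Phi$-cocomplete. The functor $C \to \Phi(C)$ is a right adjoint, so $C \to \bPhi(C)$ is final and fully faithful. The category $\bPhi(C)$ has the colimits dual to the limits in row $k$, so it is of the kind in the last column of that row. It is therefore $\Phi$-filtered, and so is $C$, by Lemma~\ref{lem:final}.

Conversely, let $\Phi$ be weakly sound. By Proposition~\ref{prop:pointed}, we may assume that $\emptyset \notin \bPhi(1)$. Then no weight in $\Phi$ is empty, by Lemma~\ref{lem:closure}(iii). Let $\Phi_0$ be $\Phi$ together with the weight for initial objects. The $\Phi_0$-filtered categories are the connected $\Phi$-filtered ones. A category with an initial object is connected, so $\Phi_0$ is weakly sound as soon as it is locally small. There are two cases.

Suppose that some weight in $\Phi$ is disconnected. Then $2 \in \bPhi(1)$, so $\Phi$-filtered colimits commute with binary products. Applying this to constant diagrams shows that a $\Phi$-filtered category is connected or empty. The empty category is $\Phi$-filtered, because no weight in $\Phi$ is empty. Hence a presheaf is $\Phi$-presentable if and only if it is non-empty and $\Phi_0$-presentable. In particular $\Phi_0(X) \subseteq \bPhi(X) \cup \{0\}$, so $\Phi_0$ is locally small. By Proposition~\ref{prop:pointed} and Lemma~\ref{lem:closure}(ii), $\bPhi$ consists of the non-empty presheaves in row 2, 4 or 7. These form row 1, 3 or 6.

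Suppose that all weights in $\Phi$ are connected. Let $X_\bot$ be $X$ with a new initial object $\bot$, and let $R \co PX \to P(X_\bot)$ extend a presheaf by the value $1$ at $\bot$. This functor is fully faithful, preserves connected colimits, and sends $0$ and the representables to representables. So it embeds $\Phi_0(X)$ in $\Phi(X_\bot)$, and $\Phi_0$ is locally small.

In this case discrete categories are $\Phi$-filtered. The components of a $\Phi$-filtered category are also $\Phi$-filtered, as one sees by extending diagrams by $0$. Hence a presheaf is $\Phi$-presentable if and only if it is connected and $\Phi_0$-presentable. As before, $\bPhi$ consists of the connected presheaves in row 2, 4 or 7. These form row 1 or 5.
\end{proof}

\begin{corollary}
For every sound doctrine $\mathbb D$ in the sense of~\cite{ABLR}, the class of $\mathbb D$-filtered categories is one of those in the last column of the table. \qed
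\end{corollary}

\section{Property-like 2-monads}
\label{sec:property}

We use the notion of Kelly and Lack~\cite{KL97}, read for pseudoalgebras, since these are what a lifting produces.

\begin{definition}
A 2-monad on $\CAT$, or on $\Cat$, is \emph{property-like} if:
\begin{itemize}
\item[(P1)] for any two pseudoalgebra structures on a category, the identity functor admits the structure of a pseudomorphism between them;
\item[(P2)] a functor between pseudoalgebras has at most one pseudomorphism structure.
\end{itemize}
\end{definition}

Examples include all lax idempotent and all colax idempotent 2-monads. By (P2) and transport of structure, every invertible natural transformation between pseudomorphisms is an algebra 2-cell. We assume nothing about non-invertible ones.

We say that $S$ is a \emph{$\Phi$-completion} if its small strict algebras are $\Phi$-complete, strict morphisms between them are $\Phi$-continuous, and $e_X \co X \to SX$ is a free $\Phi$-completion for every small $X$. The next result produces such a class $\Phi$ from a lifting. For a representation theorem of a similar form, starting from a lax idempotent pseudomonad, see~\cite{PCW}.

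\begin{proposition}\label{prop:limits}
Let $S$ be a property-like 2-monad on $\CAT$ such that $P$ has a lifting to pseudoalgebras for $S$. Then $S$ is a $\Phi$-completion for a weakly sound class $\Phi$.
\end{proposition}

\begin{proof}
\emph{Step 1: representables are pseudomorphisms.} The terminal category is a strict algebra, so $\Set = P1$ is a pseudoalgebra. For small $A$, the power $PA = [A^\op,\Set]$ then has a pointwise pseudoalgebra structure. For this structure, the evaluation functors are pseudomorphisms, and the transformations between them induced by morphisms of $A$ are algebra 2-cells.

Let $A$ be a small strict algebra. Then $y \co A \to PA$ is a pseudomorphism for the structure given by the lifting. By (P1), it is also one for the pointwise structure. Hence $A(v,-) \co A \to \Set$ is a pseudomorphism for each object $v$ of $A$, and $A(u,-)$ is an algebra 2-cell for each morphism $u$ of $A$.

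\emph{Step 2: transformations out of representables.} Let $X$ be small, let $w \in SX$, and let $H \co SX \to \Set$ be a pseudomorphism. We claim that every natural transformation $SX(w,-) \to H$ is an algebra 2-cell.

Form $X'$ by adjoining to $X$ an object $o$, with $X'(o,x) = H(ex)$ for $x \in X$ and no morphisms into $o$ except its identity. Let $j \co X \to X'$ be the inclusion. Since $S$ extends to $\Prof$, Lemma~\ref{lem:ff} shows that $Sj$ is fully faithful. By Step~1, the functor
\[
H' = SX'(eo,\,Sj(-)) \co SX \to \Set
\]
is a pseudomorphism. By the Yoneda lemma, every transformation $SX(w,-) \to H'$ has the form
\[
SX(w,-) \xrightarrow{\ \cong\ } SX'(Sj(w),\,Sj(-)) \xrightarrow{\ SX'(u,\,Sj(-))\ } H'
\]
for some $u \co eo \to Sj(w)$. The first factor is an algebra 2-cell because it is invertible, and the second is one by Step~1. So the claim holds for $H'$.

It now suffices to show that $H$ is a retract of $H'$ by algebra 2-cells. By freeness of $SX$, this amounts to showing that $He = X'(o,j-)$ is a retract of $H'e = SX'(eo,ej-)$. Since $\Set$ is a pseudoalgebra, there is $K \co SX' \to \Set$ with $Ke \cong X'(o,-)$. Then $u \mapsto K(u)(1_o)$ is a retraction of $e \co X'(o,x) \to SX'(eo,ex)$, natural in $x$. This proves the claim.

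\emph{Step 3: the weights.} For $w \in SX$, put $\varphi_w = SX(w,e-) \in [X,\Set] = P(X^\op)$. Let $\Phi$ be the class of all these weights, as $X$ and $w$ vary. For every pseudomorphism $H \co SX \to \Set$, Step~2 and freeness give bijections
\begin{equation}\label{equ:limit}
H(w) \cong \Nat(SX(w,-),H) \cong \Nat(\varphi_w,He),
\end{equation}
natural in $w$, the second being restriction along $e$. That is, the action of $H$ on morphisms $w \to ex$ exhibits $H(w)$ as the limit $\{\varphi_w,He\}$.

The same holds for a pseudomorphism $H \co SX \to Z$, where $Z$ is a small strict algebra or a presheaf category with its pointwise structure. Indeed, the representables in the first case, and the evaluations in the second, are pseudomorphisms that jointly reflect limits. Every diagram $X \to Z$ is isomorphic to one of the form $He$, so such a $Z$ is $\Phi$-complete. A pseudomorphism $L$ between two such pseudoalgebras is $\Phi$-continuous, because $LH$ is again a pseudomorphism.

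\emph{Step 4: $SX$ is the free $\Phi$-completion.} Define $N \co SX \to [X,\Set]^\op$ by $N(w) = \varphi_w$. Taking $H = SX(v,-)$ in~\eqref{equ:limit} shows that $N$ is fully faithful.

Every functor $X \to \Set$ is isomorphic to some $He$. Taking $w = ex$ in~\eqref{equ:limit} therefore shows that the canonical map $X(x,-) \to \varphi_{ex}$ is invertible. So $Ne$ is isomorphic to the Yoneda embedding. Also, $N$ is $\Phi$-continuous, since by~\eqref{equ:limit} its composite with any representable is isomorphic to a pseudomorphism.

Thus the essential image of $N$ contains the representables and is closed under $\Phi$-limits. Each $\varphi_w$ lies in $\Phi$, so the essential image is exactly $\Phi(X^\op)^\op$. Hence $S$ is a $\Phi$-completion. Since $SX$ is small, $\Phi$ is locally small.

\emph{Step 5: $\Phi$ is weakly sound.} Let $C$ be small and $\Phi$-cocomplete, and put $B = S(C^\op)$. The composite $B \to 1 \to P1$ is a pseudomorphism. By the lifting and (P1), its cocontinuous extension $\colim \co [B^\op,\Set] \to \Set$ is a pseudomorphism for the pointwise structure. It is therefore $\Phi$-continuous, by Step~3. So $B^\op \simeq \Phi(C)$ is $\Phi$-filtered. The functor $C \to \Phi(C)$ is a fully faithful right adjoint, so $C$ is $\Phi$-filtered by Lemma~\ref{lem:final}.
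\end{proof}

\begin{theorem}\label{thm:property}
Let $S$ be a property-like 2-monad on $\CAT$ that restricts to $\Cat$. Consider the following conditions:
\begin{enumerate}[(i)]
\item $P$ has a lifting to pseudoalgebras for $S$;
\item $S$ is a $\Phi$-completion for a class $\Phi$ of one of the types $1$ to $7$;
\item $S$ has an extension to $\Prof$.
\end{enumerate}
Then (i) implies (ii), and (ii) implies (iii). If $S$ is small-generated, all three are equivalent.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:limits} and Theorem~\ref{thm:sound} show that (i) implies (ii). For small-generated $S$, Lemma~\ref{lem:small} and Theorem~\ref{thm:converse} show that (iii) implies (i).

Assume (ii). We argue as in~\cite[Theorems~6.3 and~7.1]{FGHW}. The class $\Phi$ is weakly sound. Applying (W) pointwise, we see that if $A$ is small and $\Phi$-complete and $f \co A \to PB$ is $\Phi$-continuous, then so is $f^*$. Yoneda embeddings are also $\Phi$-continuous. Hence the small $\Phi$-complete categories and the $\Phi$-continuous functors $A \to PB$ form a locally full sub-bicategory $\bE$ of $\Prof$.

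Since $SX$ is the free $\Phi$-completion, composition with $Fe_X$ is an equivalence $\bE[SX,B] \to \Prof[X,B]$. So the inclusion of $\bE$ has a left pseudoadjoint. Let $\tilde S$ be the resulting pseudomonad on $\Prof$. The pseudofunctor $F$ induces $\Algs \to \bE$. Its composite with the comparison $\bE \to \PsAlg$ satisfies Definition~\ref{def:ext}.
\end{proof}

The 2-monad of Example~\ref{exa:counter} is property-like and satisfies (ii) and (iii), but not (i). So the equivalence needs the size hypothesis.

\begin{example}
For a small set of shapes, there is a 2-monad whose strict algebras are the categories with chosen limits of those shapes~\cite{KL00}. It is colax idempotent and small-generated, and it is a completion for the corresponding weights. So all seven types occur, for every $\kappa$.

On the other hand, the 2-monads for equalizers, for pullbacks and for countable products have no extension to $\Prof$, because these classes are not weakly sound. The category $\bullet \leftarrow \bullet \to \bullet$ has coequalizers, but pushouts do not commute with equalizers in $\Set$. A non-trivial group has pushouts, but taking orbits does not preserve pullbacks. Countable sums of atoms do not form a row of the table.
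\end{example}

We end with a version that mentions only small categories. A 2-monad on $\Cat$ \emph{has a rank} if it preserves $\nu$-filtered colimits for some small regular cardinal $\nu$.

\begin{corollary}\label{cor:rank}
A property-like 2-monad with a rank on $\Cat$ extends to $\Prof$ if and only if it is a $\Phi$-completion for a class $\Phi$ of one of the types $1$ to $7$.
\end{corollary}

\begin{proof}
The proof that (ii) implies (iii) above uses only the 2-monad on $\Cat$. Conversely, suppose that $S$ extends, and let $\hat S$ be the small-generated 2-monad of Corollary~\ref{cor:prof}. By Theorem~\ref{thm:property}, it suffices to show that $\hat S$ is property-like.

Given one or two $\hat S$-pseudoalgebra structures on $Z$, call a small full subcategory $Z_0$ \emph{closed} if the structure maps send $SZ_0$ into $Z_0$. The structures then restrict to $Z_0$. Every small set of objects lies in a closed subcategory: adjoin the values of the structure maps repeatedly, along a chain of length $\nu$, and take the union. Hence $\hat S^nZ$ is the directed colimit of the $S^nZ_0$ with $Z_0$ closed.

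A functor between pseudoalgebras sends each closed subcategory into a closed subcategory. Two pseudomorphism structures on it therefore agree on each $SZ_0$, by (P2) for $S$. This gives (P2) for $\hat S$. Given two structures on $Z$, the identity of each closed $Z_0$ has a unique pseudomorphism structure between their restrictions. By uniqueness, these are compatible with inclusions, so they define one on the identity of $Z$. This gives (P1).
\end{proof}

\begin{remark}
The rank is used only to carry (P1) and (P2) from small to locally small categories. We do not know whether Corollary~\ref{cor:rank} holds without it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABLR} J.~Ad\'amek, F.~Borceux, S.~Lack and J.~Rosick\'y, A classification of accessible categories, \emph{J. Pure Appl. Algebra} 175 (2002), 7--30.

\bibitem{AKV} J.~Ad\'amek, V.~Koubek and J.~Velebil, A duality between infinitary varieties and algebraic theories, \emph{Comment. Math. Univ. Carolin.} 41 (2000).

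\bibitem{AT} Q.~Aristote and U.~Tarantino, Profunctorial algebras, arXiv:2601.22721.

\bibitem{ASS} N.~Arkor, P.~Saville and A.~Slattery, Bicategories of algebras for relative pseudomonads, arXiv:2501.12510.

\bibitem{SGA} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 2}, Lecture Notes in Math. 270, Springer, 1972.

\bibitem{Beck} J.~Beck, Distributive laws, in \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Math. 80, Springer, 1969, 119--140.

\bibitem{BMW} C.~Berger, P.-A.~Melli\`es and M.~Weber, Monads with arities and their associated theories, \emph{J. Pure Appl. Algebra} 216 (2012).

\bibitem{BJLS} M.~Bjerrum, P.~Johnstone, T.~Leinster and W.~F.~Sawin, Notes on commutation of limits and colimits, \emph{Theory Appl. Categ.} 30 (2015); arXiv:1409.7860.

\bibitem{CHP} E.~Cheng, M.~Hyland and J.~Power, Pseudo-distributive laws, \emph{Electron. Notes Theor. Comput. Sci.} 83 (2003).

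\bibitem{FGHW} M.~Fiore, N.~Gambino, M.~Hyland and G.~Winskel, Relative pseudomonads, Kleisli bicategories, and substitution monoidal structures, \emph{Selecta Math.} 24 (2018), 2791--2830; arXiv:1612.03678.

\bibitem{GL} N.~Gambino and G.~Lobbia, On the formal theory of pseudomonads and pseudodistributive laws, arXiv:0907.1359.

\bibitem{KL97} G.~M.~Kelly and S.~Lack, On property-like structures, \emph{Theory Appl. Categ.} 3 (1997), 213--250.

\bibitem{KL00} G.~M.~Kelly and S.~Lack, On the monadicity of categories with chosen colimits, \emph{Theory Appl. Categ.} 7 (2000), 148--170.

\bibitem{KS} G.~M.~Kelly and V.~Schmitt, Notes on enriched categories with colimits of some class, \emph{Theory Appl. Categ.} 14 (2005), 399--423.

\bibitem{Lob} G.~Lobbia, Distributive laws for relative monads, arXiv:2007.12982.

\bibitem{Mar} F.~Marmolejo, Distributive laws for pseudomonads, \emph{Theory Appl. Categ.} 5 (1999).

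\bibitem{MW} F.~Marmolejo and R.~J.~Wood, No-iteration pseudomonads, \emph{Theory Appl. Categ.} 28 (2013).

\bibitem{PCW} J.~Power, G.~L.~Cattani and G.~Winskel, A representation result for free cocompletions, \emph{J. Pure Appl. Algebra} 151 (2000).

\bibitem{Ten} G.~Tendas, More on soundness in the enriched context, arXiv:2409.00389.

\bibitem{Wal} C.~Walker, Distributive laws via admissibility, arXiv:1706.09575.

\end{thebibliography}

\end{document}
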